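\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fam}{\mathcal{S}}
\newcommand{\tu}{t_{\uparrow}}
\newcommand{\td}{t_{\downarrow}}
\newcommand{\uu}{u_{\uparrow}}
\newcommand{\ud}{u_{\downarrow}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Zeta-equivalent digraphs: Complete families of invaders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herbrich characterized zeta-equivalence of graphs and digraphs by cospectrality
after invasion, where the invader runs through one of several infinite families.
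We determine all families of invaders for which such a characterization holds.
None of them is finite. For digraphs with $n$ vertices, however, the simple
invaders with $O(\sqrt{\log n})$ vertices suffice, as do the two-vertex invaders
with edge multiplicities $O(n^{3/4})$, and both bounds are optimal up to constant
factors. A single invader depending only on $n$ also suffices. All lower bounds
come from a switching construction, which shows that every nonzero homogeneous
integer polynomial divides a nonzero difference of two generalized characteristic
polynomials.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Digraphs may have loops and parallel edges unless they are called simple,
and a graph is a loop-free digraph with symmetric adjacency matrix. We write $A_G$,
$D_G^{\mathrm{out}}$ and $D_G^{\mathrm{in}}$ for the adjacency and degree matrices of
$G$, with $D_G=D_G^{\mathrm{out}}$ for graphs, and we put
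$\chi_G(\lambda)=\det(\lambda I-A_G)$. An \emph{invader} is a digraph $S$ with two
distinguished vertices $a\neq b$, called native. Its other vertices induce its
\emph{core} $C$.

We treat two settings at once. In the \emph{directed setting}, $G$ is a digraph, the
invasion $S\succ G$ has a copy of $S$ in place of each edge of $G$, with $a$ at the
tail and $b$ at the head, and the generalized characteristic polynomial is
\[
\eta_G(x,\tu,\td,\uu,\ud)=\det(xI+\tu D_G^{\mathrm{out}}+\td D_G^{\mathrm{in}}
+\uu A_G+\ud A_G^T).
\]
In the \emph{undirected setting}, $G$ is a graph, invaders are digraphs with an
automorphism exchanging $a$ and $b$, the invasion $S\succ G$ has one copy of $S$ per
undirected edge, and
\[
\eta_G(x,t,u)=\det(xI+tD_G+uA_G).
\]
A \emph{form} is a homogeneous polynomial with integer coefficients in the five or
three variables of the setting. Its norm $\|P\|$ is the sum of the absolute values of
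its coefficients. Divisibility is understood over $\Z$, and all implied constants are
absolute.

Simple (di)graphs with $\eta_G=\eta_{G'}$ are called \emph{zeta-equivalent}. For
(di)graphs of equal order, the main theorems of Herbrich
\cite[Theorems~4 and~5]{Her} identify this relation with equality of the reversing
zeta functions of digraphs, with equality of the Bartholdi zeta functions of graphs,
and with the condition $\chi_{S\succ G}=\chi_{S\succ G'}$ for all invaders $S$. They
also name infinite families to which $S$ may be confined, namely the invaders with
$A_S\in\Z_{>0}^{2\times2}$ for digraphs, and the paths or either of two one-parameter
families of two-vertex invaders for graphs. We find all such families, and we ask how
much of them is needed in a given order.

\begin{defn}
A family $\fam$ of invaders is \emph{complete in order $n$} if any two simple
(di)graphs $G$ and $G'$ with $n$ vertices that satisfy
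$\chi_{S\succ G}=\chi_{S\succ G'}$ for all $S\in\fam$ are zeta-equivalent. It is
\emph{complete} if it is complete in every order.
\end{defn}

\begin{defn}
For native vertices $v,w$ of an invader $S$, let the row $A_{v\to}$ count the edges
from $v$ to the core, let the column $A_{w\leftarrow}$ count those from the core to
$w$, and put
\[
f_{vw}=[A_S]_{vw}+A_{v\to}(\lambda I-A_C)^{-1}A_{w\leftarrow}\in\Q(\lambda).
\]
The \emph{curve} of $S$ is $\gamma_S=(\lambda,-f_{aa},-f_{bb},-f_{ab},-f_{ba})$ in the
directed setting and $\gamma_S=(\lambda,-f_{aa},-f_{ab})$ in the undirected setting.
\end{defn}

In the undirected setting, $\gamma_S$ parametrizes a plane projective curve unless
$\gamma_S=(\lambda,0,0)$, because the $f_{vw}$ are bounded at infinity. We denote the
irreducible form defining this curve by $P_S$. It is unique up to sign and divides
every form that vanishes at $\gamma_S$.

\begin{thm}\label{thm:classification}
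In either setting, the following conditions on a family $\fam$ are equivalent:
\begin{enumerate}
\item $\fam$ is complete,
\item $\fam$ is complete in infinitely many orders,
\item no nonzero form vanishes at $\gamma_S$ for all $S\in\fam$,
\item any two (di)graphs of equal order, simple or not, with
$\chi_{S\succ G}=\chi_{S\succ G'}$ for all $S\in\fam$ satisfy $\eta_G=\eta_{G'}$.
\end{enumerate}
In the undirected setting, they hold if and only if $\fam$ gives rise to infinitely
many forms $P_S$. In both settings, they fail for every finite family.
\end{thm}

\begin{thm}\label{thm:orders}
As $n\to\infty$, the least $s$ for which the given family is complete in order $n$ is
\begin{enumerate}
\item $\Theta(\sqrt{\log n})$ for the simple invaders with at most $s$ vertices, in
either setting,
\item $\sqrt{2\log_2n}+\frac12\log_2\log_2n+O(1)$ for the invaders that are simple
graphs with at most $s$ vertices, in the undirected setting,
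\item $\Theta(n^{3/4})$ in the directed setting, and $\Theta(n^{1/2})$ in the
undirected setting, for the invaders with $A_S\in\{1,\dots,s\}^{2\times2}$,
\item $\Theta(n)$ for the invaders with $A_S=\sm k11k$ and $1\le k\le s$, and likewise
for those with $A_S=\sm 1kk1$, in the undirected setting.
\end{enumerate}
\end{thm}

The upper bound in (2) uses Xiang's recent preprint \cite{XiaB}, according to which
almost all graphs are determined by their generalized spectrum. Nothing else in this
paper depends on that result.

\begin{thm}\label{thm:single}
There is a constant $c>0$ such that the following hold for all large $n$.
\begin{enumerate}
\item In the undirected setting, the single invader with $A_S=\sm pqqp$, where
$p,q\geq1$ are coprime, is complete in order $n$ if $\max(p,q)>2(4n)^n$, and is not if
$\max(p,q)\le n^{cn}$.
\item In the undirected setting, any single path of odd length greater than $n$, with
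its ends as native vertices, is complete in order $n$. So is the family of paths of
odd length at most $2\sqrt n+1$.
\item Some single simple invader with $O(n)$ vertices in the directed setting, and
with $O(\sqrt{n\log n})$ vertices in the undirected setting, is complete in order $n$.
\item In either setting, no family of simple invaders with at most $n^c$ vertices in
total is complete in order $n$.
\end{enumerate}
\end{thm}

Thus the sizes in parts (2) and (3) have to grow like a power of $n$. We do not
determine the best exponents in these two parts. All of the negative statements above
follow from the next theorem.

\begin{thm}\label{thm:divisors}
There is a constant $K$ with the following property in either setting. Let
$P_1,\dots,P_N$ be nonzero forms of degrees $d_i\geq1$, where $N\geq 1$, and let
$n\geq2$ satisfy
\[
n\geq K\sum_{i=1}^N d_i^{12}\bigl(d_i+\log_n\|P_i\|\bigr).
\]
Then there are strongly connected simple (di)graphs $G$ and $G'$ with $n$ vertices and
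the same degree matrices such that $\eta_G-\eta_{G'}$ is a nonzero multiple of
$P_1\cdots P_N$. Conversely, if $\eta_G-\eta_{G'}$ is such a multiple for any two
simple (di)graphs with $n\geq2$ vertices, then
$\sum_i(d_i+\log_n\|P_i\|)\le9n$.
\end{thm}

Johnson and Newman \cite{JN} proved that cospectrality of $A_G+yJ$, with $J$ the
all-ones matrix, for two values of $y$ implies cospectrality for all $y$.
Theorem~\ref{thm:orders}(4) shows that the pencil $A_G+yD_G$ behaves very differently.
Recovering several spectra from one matrix with a very large integer coefficient is a
known device, see \cite[Section~3.3]{XiaA}; Theorem~\ref{thm:single}(1) says that here
the coefficient needs $\Theta(n\log n)$ digits. Godsil and Sun \cite{GS} separated
zeta-equivalence from the stronger relation of degree similarity. Among the weaker
relations, Durfee and Martin \cite{DM} found by computer that for graphs of a given
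order at most $11$, the Ihara zeta function of the cone determines the Bartholdi zeta
function, and so do the Ihara zeta functions of the graph and its complement together
with the number of edges. Corollary~\ref{cor:ihara} shows that this fails in every
large order, even if the usual spectra are supplied as well.

Sections~\ref{sec:networks} and~\ref{sec:switchings} prove Theorem~\ref{thm:divisors}.
The construction is in the spirit of Valiant's universality of the determinant
\cite{Val}. The difficulty is that every edge contributes to both $A_G$ and $A_G^T$,
so that parts of a digraph cannot be composed without feedback. We arrange for the
feedback to produce only a common scalar factor. Theorems~\ref{thm:classification},
\ref{thm:orders} and~\ref{thm:single} are proved in Sections~\ref{sec:invasions},
\ref{sec:small} and~\ref{sec:single}, respectively.

\section{Networks}\label{sec:networks}

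\noindent Let $\K$ be the field of rational functions over $\Q$ in the variables of
the setting. In the undirected setting, we read $\tu=t$, $\td=0$ and $\uu=\ud=u$. Let
$f\mapsto\bar f$ be the automorphism of $\K$ that exchanges $\uu$ and $\ud$ and fixes
the other variables, and put $M^*=\bar M^T$ for matrices. Throughout this section we
fix an integer $W\geq2$ and let
\[
y=x+2W\tu+2W\td .
\]

\begin{defn}
A \emph{network} is an orientation of a simple graph, with a sign on each edge and a
distinguished set of pairwise nonadjacent vertices called \emph{terminals}. Each of the
remaining \emph{inner} vertices carries a label $x+p\tu+q\td$ with integers
$p,q\in[W,3W]$. The \emph{size} of the network is its number of inner vertices, and its
matrix is
\[
L=Y+\uu B+\ud B^T,
\]
where $B$ is the signed adjacency matrix, and the diagonal matrix $Y$ contains the
labels and is zero at the terminals.
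\end{defn}

The block of $L$ on the inner vertices has a determinant $\delta$ that is monic in $x$,
hence nonzero. Its Schur complement $\Lambda$ in $L$ is the \emph{response} of the
network. The entries of $\delta\Lambda$ are integer polynomials, and $L^*=L$ gives
$\Lambda^*=\Lambda$ and $\bar\delta=\delta$. When networks are glued along terminals,
their responses add and their determinants $\delta$ multiply.

A \emph{link} is a network with two terminals $a$ and $b$. Its \emph{transfer} is
$\tau=\Lambda_{ab}$, and its \emph{numerator} is $\delta\tau$. Joining links in parallel
adds their transfers. \emph{Negating} a link, that is, changing the signs of all edges
at $b$, turns $\tau$ into $-\tau$ and preserves $\Lambda_{aa}$, $\Lambda_{bb}$ and
$\delta$. \emph{Reversing} it, that is, exchanging the names $a$ and $b$, turns $\tau$
into $\bar\tau$. If $v$ and $w$ are vertices of a network without terminals, with matrix
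$L$, then adding terminals and positive edges $a\to v$ and $w\to b$ yields a link with
\begin{equation}\label{eq:tap}
\tau=-\uu^2\,[L^{-1}]_{vw}.
\end{equation}

\begin{defn}
Let $s\geq1$. A set $\mathcal F\subset\K$ has \emph{cost at most $s$} if there is a
nonzero $\rho\in\K$ such that, for each $f\in\mathcal F$, some link of size at most $s$
has transfer $\rho f$.
\end{defn}

Multiplying a set by a nonzero element of $\K$ does not change its cost. We apply
\eqref{eq:tap} to a single vertex labelled $y$, $y+p\tu$ or $y+p\td$, and to a positive
edge with both ends labelled $y$. This gives the following bounds for integers
$|p|\le W$:
\begin{equation}\label{eq:basic}
\begin{gathered}
\{1,1+p\tu/y\}\text{ and }\{1,1+p\td/y\}\text{ have cost at most }1,\\
\{1,\uu/y,\ud/y\},\ \{1,\tu/y\}\text{ and }\{1,\td/y\}\text{ have cost at most }2.
\end{gathered}
\end{equation}
Here the last two sets are obtained from the first two by subtraction.

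The change of basis in the next proof is the one used for the Feynman--Kitaev clock
Hamiltonian \cite{KSV}.

\begin{prop}\label{prop:chain}
Let $M_1,\dots,M_k\in\K^{r\times r}$ satisfy $M_jM_j^*=\kappa_jI$ with $\kappa_j\neq0$,
and let the set of entries of $M_j$ have cost at most $s_j$. For $m\geq1$, the set of
all entries of all matrices
\[
(I_m\otimes M_1)\Pi_1(I_m\otimes M_2)\Pi_2\cdots(I_m\otimes M_k)\Pi_k,
\]
where the $\Pi_j$ range over the permutation matrices, has cost at most
$4mr^4\sum_js_j$.
\end{prop}

\begin{proof}
After rescaling $M_j$, and with it $\kappa_j$, we may fix $r^2$ links of size at most
$s_j$ whose transfers are the entries of $M_j$. Take $r$ input terminals and $r$ output
terminals. From input $p$ to output $q$, insert two copies of each of the $r^2$ links,
and negate the second copy unless the link is the one chosen for the entry $(p,q)$. The
resulting network has size at most $2r^4s_j$ and response
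\[
\begin{pmatrix}\alpha_jI&2M_j\\2M_j^*&\beta_jI\end{pmatrix}
\]
for some $\alpha_j,\beta_j\in\K$. Take $m$ disjoint copies of it and renumber the
outputs so that the upper right block becomes $X_j=2(I_m\otimes M_j)\Pi_j$.

Now identify the outputs of the $j$th network with the inputs of the $(j+1)$st, and turn
all $k+1$ layers of terminals into inner vertices labelled $y$. We obtain a network of
size at most $2mr^4\sum_js_j+(k+1)mr\le4mr^4\sum_js_j$. The restriction of its matrix
$L^{-1}$ to the layers is the inverse of a Schur complement $T$, which is block
tridiagonal with
\[
T_{jj}=(y+\beta_j+\alpha_{j+1})I,\qquad T_{j-1,j}=X_j,\qquad T_{j,j-1}=X_j^*,
\]
where the layers are numbered $0,\dots,k$ and $\beta_0=\alpha_{k+1}=0$. Put
$Z_j=X_1\cdots X_j$ and $Z=\mathrm{diag}(I,Z_1,\dots,Z_k)$. Since
$X_jX_j^*=4\kappa_jI$, we have $ZTZ^{-1}=T_0\otimes I$, where $T_0$ is the tridiagonal
matrix with entries $y+\beta_j+\alpha_{j+1}$ on the diagonal, $1$ above it, and
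$4\kappa_j$ below it. Hence the $(0,k)$ block of $T^{-1}$ is
\[
[T_0^{-1}]_{0k}\,Z_k=\frac{(-1)^k}{\det T_0}\,X_1\cdots X_k .
\]
As $T_0$ does not depend on the $\Pi_j$, the claim follows from \eqref{eq:tap}.
\end{proof}

To multiply scalars, we use the permutations as a counter that keeps unwanted terms from
returning, as in the compression gadget of Low and Wiebe \cite{LW}.

\begin{cor}\label{cor:products}
If $\{1,f_j\}$ has cost at most $s_j$ for $j=1,\dots,k$, then the set of all products
$\prod_{j\in E}f_j$ with $E\subseteq\{1,\dots,k\}$ has cost $O(k\sum_js_j)$.
\end{cor}

\begin{proof}
Choose links of size at most $s_j$ with transfers $g_j\neq0$ and $h_j=g_jf_j$. By
negation and reversal, the entries of
\[
M_j=\begin{pmatrix}g_j&h_j\\-\bar h_j&\bar g_j\end{pmatrix}
\]
have cost at most $s_j$, and $M_jM_j^*=(g_j\bar g_j+h_j\bar h_j)I$. This scalar is
nonzero. Indeed, the points at which $x,\tu,\td$ are real and $\uu,\ud$ are complex
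conjugates are Zariski dense, and the scalar equals $|g_j|^2+|h_j|^2$ there.

Apply Proposition~\ref{prop:chain} with $m=k+1$, indexing rows and columns by
$(\Z/m\Z)\times\{1,2\}$. Given $E$, let $e_j=2$ for $j\in E$ and $e_j=1$ otherwise. Let
$\Pi_j$ move column $(i,e_j)$ to position $(i,1)$ and column $(i,3-e_j)$ to position
$(i+1,2)$. In a term of the expanded matrix product, the first coordinate of the index
grows by $0$ or $1$ at each of the $k<m$ steps, so it returns to its initial value only
if it never grows. The diagonal entry at $(0,1)$ is therefore
$\prod_j[M_j]_{1e_j}=g_1\cdots g_k\prod_{j\in E}f_j$.
\end{proof}

Next we produce large integers. The descent below comes from the exact synthesis of
dyadic orthogonal matrices by Amy, Glaudell and Ross \cite{AGR}.

\begin{prop}\label{prop:integers}
For every integer $z\neq0$, the set $\{1,z\}$ has cost $O(1+\log_W|z|)$.
\end{prop}

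\begin{proof}
Let $p_1,\dots,p_{36}$ be integers in $[-W,W]$. By \eqref{eq:basic} and
Corollary~\ref{cor:products}, the set consisting of $1$ and all $1+p_j\tu/y$ has cost
$O(1)$. Subtracting $1$ and dividing by $\tu/y$, we see that $\{p_1,\dots,p_{36}\}$ has
cost $O(1)$.

Let $k$ be minimal with $4^k\geq1+z^2$. By the four-square theorem, there is a vector
$v\in\Z^6$ with first entries $1$ and $z$ and with $v^Tv=4^k$. We claim that
\[
v=M_1\cdots M_kv_0
\]
with integer matrices satisfying $M_jM_j^T=4I$ and an integer vector $v_0$ of length one.
It suffices to write an arbitrary $w\in\Z^6$ with $4\mid w^Tw$ as $Mw'$ with such a
matrix $M$ and $w'\in\Z^6$, since then $w'$ has half the length of $w$. If all entries
of $w$ are even, take $M=2I$. Otherwise exactly four are odd, and for some signed
permutation matrix $\Sigma$ the first four entries of $\Sigma w$ are $1$ modulo $4$. The
rows of $H=\sm111{-1}\otimes\sm111{-1}$ sum to $0$ or $4$. So $M^T=(H\oplus2I_2)\Sigma$
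satisfies $M^Tw\in4\Z^6$, and we may take $w'=M^Tw/4$.

Group the $M_j$ into $O(1+\log_W|z|)$ consecutive products of at most
$\lfloor\log_2W\rfloor$ factors. Each product is a nonzero multiple of an orthogonal
matrix, and its $36$ entries are integers in $[-W,W]$. By Proposition~\ref{prop:chain}
with $r=6$ and $m=1$, the entries of $M_1\cdots M_k$ have cost $O(1+\log_W|z|)$. One
column of this matrix is $\pm v$.
\end{proof}

\begin{prop}\label{prop:numerator}
For every nonzero form $P$ of degree $d\geq1$, there is a link of size
$O(d^{12}(d+\log_W\|P\|))$ whose numerator is a nonzero multiple of $P$.
\end{prop}

\begin{proof}
Put $h=d+\log_W\|P\|$. Substituting $x=y-2W\tu-2W\td$, we write $P/y^d$ as a polynomial
of degree at most $d$ in the ratios $\tu/y$, $\td/y$, $\uu/y$, $\ud/y$, or in $t/y$ and
$u/y$. It has $O(d^4)$ nonzero terms, whose integer coefficients are bounded by
$(4W+1)^d\|P\|$. Apply Corollary~\ref{cor:products} to the list made of these
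coefficients and of $d$ copies of each ratio. By \eqref{eq:basic} and
Proposition~\ref{prop:integers}, we have $k=O(d^4)$ and $\sum_js_j=O(d^4h)$. Thus there
is $\rho\neq0$ such that $\rho f$ is the transfer of a link of size $O(d^8h)$ whenever
$f$ is a term of $P/y^d$, or $1$, or $(\uu/y)^d$.

Join in parallel the links for the terms, the links for $1$ and $(\uu/y)^d$, and the
negatives of these last two. The result has size $O(d^{12}h)$ and transfer $\rho P/y^d$.
Its determinant $\delta$ is a multiple of that of each constituent, so $\delta\rho$ and
$\delta\rho\,\uu^d/y^d$ are integer polynomials. Since $y$ and $\uu$ are coprime,
$\delta\rho/y^d$ is a nonzero integer polynomial, and the numerator is this polynomial
times $P$.
\end{proof}

\section{Edge switchings}\label{sec:switchings}

\noindent We turn networks into (di)graphs by means of double covers, whose spectra split
into an unsigned and a signed part, see for instance \cite{BL}. The two (di)graphs will
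differ only in that two edges exchange their heads.

We also need the Mahler measure $\mathrm M(P)$, the geometric mean of $|P|$ over the unit
torus. It is multiplicative, and by \cite{Mah} a nonzero form of degree $d$ in at most
five variables satisfies
\[
1\le\mathrm M(P)\le\|P\|\le16^d\,\mathrm M(P).
\]
If $G$ is simple with $n$ vertices, then the entries in any row of the matrix defining
$\eta_G$ have total norm at most $4n$, so that $\|\eta_G\|\le(4n)^n$. Hence every form
$P$ that divides a nonzero difference $\eta_G-\eta_{G'}$, with $G$ and $G'$ simple of
order $n$, satisfies
\begin{equation}\label{eq:mahler}
\deg P\le n\qquad\text{and}\qquad\mathrm M(P)\le2(4n)^n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:divisors}]
For the converse statement, \eqref{eq:mahler} gives $\sum_id_i\le n$ and
$\prod_i\|P_i\|\le2(64n)^n\le n^{8n}$, as required.

For the construction, let $W=\lfloor n/6\rfloor$. As $n\geq K$, we may assume that
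$W\geq\max(2,\sqrt n,n/12)$. Two links with responses $\Lambda^1,\Lambda^2$ are joined
\emph{in series} by merging the terminal $b$ of the first and the terminal $a$ of the
second into an inner vertex labelled $y$. With $w=y+\Lambda^1_{bb}+\Lambda^2_{aa}$, the
new link has $\delta=\delta_1\delta_2w$ and $\tau=-\tau_1\tau_2/w$, so numerators
multiply up to sign. Join in series the links that Proposition~\ref{prop:numerator}
provides for $P_1,\dots,P_N$, followed by their reverses. The numerator $\delta\tau$ of
the resulting link is a nonzero multiple of $P_1\cdots P_N$ and is fixed by
$f\mapsto\bar f$. In particular, $\bar\tau=\tau$. Since $\log_W\|P_i\|\le2\log_n\|P_i\|$,
the total number $\nu$ of vertices of this link is $O(n/K)$. We choose $K$ so large that
$\nu\le W$.

Turn $a$ and $b$ into inner vertices labelled $y$, and add an edge $a\to b$ of sign
$\varepsilon=\pm1$. The matrix $L_\varepsilon$ of this network has
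\[
\det L_\varepsilon=\delta\bigl((y+\Lambda_{aa})(y+\Lambda_{bb})
-(\tau+\varepsilon\uu)(\tau+\varepsilon\ud)\bigr),
\]
and therefore
\begin{equation}\label{eq:difference}
\det L_+-\det L_-=-2(\uu+\ud)\,\delta\tau .
\end{equation}

We build $G_\varepsilon$ from this network. Each vertex $v$ gives two vertices
$(v,\pm1)$, and each edge $v\to w$ of sign $\sigma$ gives the two edges
$(v,\pm1)\to(w,\pm\sigma)$. We add a complete graph on $n-2\nu\geq4W$ further vertices,
called hubs. If $v$ has label $x+p\tu+q\td$, we add edges from both $(v,1)$ and $(v,-1)$
to one set of hubs, and to both of them from one set of hubs, so that they get out-degree
$p$ and in-degree $q$. In the undirected setting, we instead forget the orientations and
join both vertices to one set of hubs so that they get degree $p$. These sets exist and
are nonempty because $\nu\le W\le p,q\le3W$, and we choose them independently of
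$\varepsilon$. Then $G_+$ and $G_-$ are simple and strongly connected, and they have $n$
vertices and the same degree matrices.

Exchanging $(v,1)$ with $(v,-1)$ for all $v$ while fixing the hubs is an automorphism of
$G_\varepsilon$. So the matrix defining $\eta_{G_\varepsilon}$ preserves the even and the
odd functions with respect to this involution. Its action on even functions does not
depend on $\varepsilon$, and its determinant $F$ there is an integer polynomial that is
monic in $x$. Odd functions vanish on the hubs, and the matrix acts on them as
$L_\varepsilon$. Hence
\[
\eta_{G_+}-\eta_{G_-}=F\cdot(\det L_+-\det L_-),
\]
and \eqref{eq:difference} finishes the proof.
\end{proof}

\begin{cor}\label{cor:ihara}
For every large $n$, there are connected simple graphs $G$ and $G'$ with $n$ vertices
that are not zeta-equivalent, although they have the same Ihara zeta function and the same
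adjacency, Laplacian, signless Laplacian and normalized Laplacian spectra, and although
their complements and their cones also agree in these five invariants.
\end{cor}

\begin{proof}
By Bass's formula \cite{Bas}, the reciprocal of the Ihara zeta function of a graph with
$n$ vertices and $m$ undirected edges is $(1-z^2)^{m-n}\eta_G(1-z^2,z^2,-z)$. Two graphs
with the same invertible degree matrix therefore agree in the five invariants if the
difference of their polynomials $\eta$ is divisible by
\[
P=(t(x+t)-u^2)\,t\,(t+u)(t-u)\,x .
\]
Let $\phi(x,t,u)=(x+(n-1)t-u,-t,-u)$ and $\psi(x,t,u)=(x+t,t,u)$. The forms $P$,
$P\circ\phi^{-1}$ and $P\circ\psi^{-1}$ have degree $6$ and norm $n^{O(1)}$, so the
preceding construction applies to them for large $n$. We give $a$ and $b$ disjoint sets
of hubs, so that the complements have no isolated vertices. The complements and cones
again split into an even part that does not depend on $\varepsilon$ and an odd part, which
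is $L_\varepsilon\circ\phi$ or $L_\varepsilon\circ\psi$, respectively. By
\eqref{eq:difference}, all three differences are divisible by $P$.
\end{proof}

\section{Invasions}\label{sec:invasions}

\noindent Let $m_G$ be the number of copies of $S$ in $S\succ G$, that is, the number of
directed or undirected edges of $G$. Taking the Schur complement of the $m_G$ cores in
$\lambda I-A_{S\succ G}$ gives Herbrich's formula \cite[Propositions~9 and~14]{Her}
\begin{equation}\label{eq:invasion}
\chi_{S\succ G}=\chi_C^{\,m_G}\cdot\eta_G(\gamma_S).
\end{equation}
From now on, $G$ and $G'$ both have $n$ vertices, and $\Delta=\eta_G-\eta_{G'}$.

\begin{lem}\label{lem:vanishing}
If $\chi_{S\succ G}=\chi_{S\succ G'}$, then $\Delta(\gamma_S)=0$. The converse holds if
$m_G=m_{G'}$.
\end{lem}

\begin{proof}
Cospectral digraphs have equal order. So if the invasions are cospectral, then the core is
empty or $m_G=m_{G'}$. Both claims now follow from \eqref{eq:invasion}.
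\end{proof}

\begin{lem}\label{lem:annihilator}
For every invader $S$ with at most $s$ vertices, there is a nonzero form $Q_S$ of degree
$2s$ with $Q_S(\gamma_S)=0$. If $S$ is simple, we may take $\log\|Q_S\|=O(s^4\log s)$.
\end{lem}

\begin{proof}
The first three coordinates of $\chi_C\gamma_S$ are integer polynomials of degree less
than $s$. Requiring a form of degree $2s$ in the first three variables to vanish at them
imposes at most $2s^2+1$ homogeneous linear equations on $(s+1)(2s+1)$ coefficients, so
there is a nonzero integer solution. If $S$ is simple, the three polynomials have norm
$s^{O(s)}$. The equations then have integer coefficients of size $s^{O(s^2)}$, and
Cramer's rule gives a solution of size $s^{O(s^4)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Since $\Delta$ is a form, Lemma~\ref{lem:vanishing} gives (3)$\Rightarrow$(4). The
implications (4)$\Rightarrow$(1)$\Rightarrow$(2) are trivial. Suppose that a nonzero form
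$P$ vanishes at every $\gamma_S$ with $S\in\fam$. In every large order,
Theorem~\ref{thm:divisors} provides simple (di)graphs with $m_G=m_{G'}$ for which $\Delta$
is a nonzero multiple of $P$. By Lemma~\ref{lem:vanishing}, their invasions by each
$S\in\fam$ are cospectral. This proves (2)$\Rightarrow$(3).

In the undirected setting, no nonzero form is divisible by infinitely many $P_S$. If there
are only finitely many, then $t$ times their product violates (3). Finally, if $\fam$ is
finite, then $\prod_{S\in\fam}Q_S$ violates (3) in either setting.
\end{proof}

\begin{cor}\label{cor:count}
If a family of $N\geq1$ simple invaders, each with at most $s$ vertices, is complete in
order $n$, then $n\le Ns^{O(1)}$.
\end{cor}

\begin{proof}
Otherwise Theorem~\ref{thm:divisors} applies to the $N$ forms $Q_S$, and
Lemma~\ref{lem:vanishing} contradicts completeness.
\end{proof}

\section{Small invaders}\label{sec:small}

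\noindent To match Corollary~\ref{cor:count}, we need many small invaders with different
curves. We use a binary encoding similar to the one by which Abrams, Landau, Pommersheim
and Srivastava \cite{ALPS} obtain many characteristic polynomials.

\begin{defn}
For $E\subseteq\{1,\dots,k\}^2$, the \emph{ladder} of type $E$ has vertices $v_j,v_j',w_j$
for $1\le j\le k$. For $j<k$, it has edges from each of $v_j,v_j'$ to each of
$v_{j+1},v_{j+1}'$, and an edge $w_{j+1}\to w_j$. It also has an edge $v_j\to w_i$ for each
$(j,i)\in E$. To \emph{insert} it from a native vertex $v$ to a native vertex $w$, we add it
to the core together with the edges $v\to v_1$, $v\to v_1'$ and $w_1\to w$.
\end{defn}

Each $(j,i)\in E$ accounts for $2^{j-1}$ walks from $v$ to $w$ through $i+j$ core vertices.
So the insertion adds
\[
g_E=\sum_{(j,i)\in E}2^{j-1}\lambda^{-i-j}
\]
to $f_{vw}$ and leaves the other three functions unchanged. The binary digits of the
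coefficients of $g_E$ determine $E$, so there are $2^{k^2}$ different functions $g_E$. Let
$S(E_1,E_2,E_3,E_4)$ be the simple invader with $12k+2$ vertices obtained from two isolated
native vertices by inserting ladders of these types from $a$ to $a$, from $b$ to $b$, from
$a$ to $b$, and from $b$ to $a$.

\begin{lem}\label{lem:grid}
Suppose that $\Delta\neq0$.
\begin{enumerate}
\item In the directed setting, the proportion of quadruples $(E_1,\dots,E_4)$ for which
$\Delta$ vanishes at the curve of $S(E_1,\dots,E_4)$ is at most $n2^{-k^2}$.
\item In the undirected setting, at most $n$ functions $f\in\Q(\lambda)$ satisfy
$\Delta(\lambda,-f,-1-f)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim is the Schwartz--Zippel lemma for the nonzero polynomial
$\Delta(\lambda,\cdot,\cdot,\cdot,\cdot)$ of degree at most $n$ over $\Q(\lambda)$. For the
second, a nonzero form does not vanish on the whole plane $t-u=1$. So
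$\Delta(\lambda,-f,-1-f)$ is a nonzero polynomial in $f$ of degree at most $n$ over
$\Q(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
(1) Let $k$ be minimal with $2^{k^2}>n$. By Lemmas~\ref{lem:vanishing} and~\ref{lem:grid},
the invaders $S(E_1,\dots,E_4)$ are complete in order $n$ in the directed setting. In the
undirected setting, add an undirected edge between $a$ and $b$ to $S(E,E,E,E)$. The curve
becomes $(\lambda,-g_E,-1-g_E)$, and the same lemmas apply. Conversely, there are at most
$2^{s^2}$ simple invaders with at most $s$ vertices up to isomorphism, so
Corollary~\ref{cor:count} forces $s\geq(1-o(1))\sqrt{\log_2n}$.

(2) Let $H$ be a uniformly random simple graph on $k$ labelled vertices, and let $\mathbf1$
be the all-ones vector. Each of the following has probability tending to $1$ as
$k\to\infty$:
\begin{itemize}
\item the vectors $\mathbf1,A_H\mathbf1,\dots,A_H^{k-1}\mathbf1$ are linearly independent
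(O'Rourke and Touri \cite{OT}),
\item $H$ is determined up to isomorphism by $\chi_H$ and $\chi_{H^{\mathrm c}}$, where
$H^{\mathrm c}$ is the complement (Xiang \cite{XiaB}).
\end{itemize}
If the first property holds, then $f_H=\mathbf1^T(\lambda I-A_H)^{-1}\mathbf1$ has reduced
denominator $\chi_H$. Moreover,
$\chi_{H^{\mathrm c}}(-\lambda-1)=(-1)^k\chi_H(\lambda)(1+f_H)$. Thus non-isomorphic graphs
with both properties have different functions $f_H$, and there are at least
$(1-o(1))2^{\varphi(k)}$ such functions, where
\[
\varphi(k)=\binom k2-\log_2k!=\tfrac12(k-\log_2k)^2+O(k).
\]
The join of $H$ with an edge $ab$ is an invader with $k+2$ vertices and curve
$(\lambda,-f_H,-1-f_H)$.

Let $s$ be the least value in question, which tends to infinity by (1). The family for
$s-1$ is not complete in order $n$, so Lemma~\ref{lem:grid} gives
$n\geq(1-o(1))2^{\varphi(s-3)}$. On the other hand, the number of unlabelled simple graphs
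with $s$ vertices is asymptotic to $2^{\varphi(s)}$ \cite[Chapter~9]{HP}. The family for $s$
therefore has $O(s^32^{\varphi(s)})$ members up to isomorphism, and
Corollary~\ref{cor:count} gives $n\le2^{\varphi(s)}s^{O(1)}$. Together,
$\log_2n=\frac12(s-\log_2s)^2+O(s)$. Hence $s-\log_2s=\sqrt{2\log_2n}+O(1)$, which is the
claim.

(3) Let $r=4$ in the directed and $r=2$ in the undirected setting. The curves are
$(\lambda,-v)$ with $v\in\{1,\dots,s\}^r$, and we show that the threshold is
$\Theta(n^{1-1/r})$.

Choose a prime $p$ with $16n+4<p\le32n+8$, let $s\geq p^{1-1/r}$, and suppose that
$\Delta\neq0$ vanishes at all these curves. Take a nonzero coefficient of $\Delta$ as a
polynomial in $x$ and divide it by its content. This gives a primitive form
$Q(z_1,\dots,z_r)$ of degree at most $n$ that vanishes on $\{1,\dots,s\}^r$. Then
\[
\widetilde Q=z_1\cdots z_r\prod_{\sigma\in\{\pm1\}^r}Q(\sigma_1z_1,\dots,\sigma_rz_r)
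\]
is nonzero modulo $p$, has degree less than $p$, and vanishes on $\{-s,\dots,s\}^r$. For
$v\in\Z^r\setminus p\Z^r$, the lattice $\Z v+p\Z^r$ has covolume $p^{r-1}$. By Minkowski's
theorem, it contains a nonzero vector with entries bounded by $p^{1-1/r}<p$, and this vector
is a nonzero multiple of $v$ modulo $p$. So $\widetilde Q$ vanishes on all of
$\mathbb F_p^r$, which is impossible in degree less than $p$.

For the lower bound, we cover the box by few hyperplanes, compare \cite{BHPT}. Let
$h=\lceil(rs)^{1/(r-1)}\rceil$ and $v\in\{1,\dots,s\}^r$. As $(h+1)^r>rsh+1$, two vectors in
$\{0,\dots,h\}^r$ have the same inner product with $v$. Hence $v$ is a zero of one of the
$O(s^{r/(r-1)})$ nonzero linear forms with coefficients in $[-h,h]$. If $s$ is at most a
sufficiently small multiple of $n^{1-1/r}$, then Theorem~\ref{thm:divisors} applies to the
list of all these forms, and the family is not complete in order $n$ by
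Lemma~\ref{lem:vanishing}.

(4) The forms $P_S$ are $t-ku$ and $kt-u$, respectively. A nonzero $\Delta$ is divisible by
at most $n$ of them, so $s=n+1$ suffices. If $s$ is at most a sufficiently small multiple
of $n$, then Theorem~\ref{thm:divisors} applies to the first $s$ of them.
\end{proof}

\section{Single invaders}\label{sec:single}

\noindent In the undirected setting, Lemma~\ref{lem:vanishing} shows that an invader $S$ is
complete in order $n$ as soon as $P_S$ violates one of the two bounds in \eqref{eq:mahler}.
Paths violate the first bound, and the other undirected examples violate the second.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
(1) Here $P_S=qt-pu$, which has Mahler measure $\max(p,q)$. This proves the first claim.
The second follows from Theorem~\ref{thm:divisors}, which applies to $P_S$ whenever
$p+q\le n^{n/K-1}$.

(2) Let $\pi_j$ be the characteristic polynomial of the path with $j$ vertices. If $S$ is
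the path of odd length $\ell\geq3$, then
\[
\pi_{\ell-1}\gamma_S=(\lambda\pi_{\ell-1},-\pi_{\ell-2},-1),
\]
compare \cite[Corollary~15]{Her}. Evaluated at this triple, the monomial $x^it^ju^k$ becomes
a polynomial of degree $\ell i+(\ell-2)j$. Since $\ell$ and $\ell-2$ are coprime, these
degrees are distinct for the monomials of any fixed degree less than $\ell$. Hence
$\deg P_S\geq\ell$, which proves the first claim. Equality holds because the curve is
parametrized by polynomials of degree at most $\ell$, and for $\ell=1$ we have $P_S=t$. The
forms for $\ell=1,3,\dots,2\lfloor\sqrt n\rfloor+1$ are thus pairwise coprime, and their
product has degree $(\lfloor\sqrt n\rfloor+1)^2>n$.

(3) In the directed setting, there are at most $2^{2n^2}$ pairs of simple digraphs on $n$
labelled vertices. For $k=2n$ we have $2^{2n^2}n2^{-k^2}<1$. By Lemma~\ref{lem:grid}, there
is an invader $S(E_1,\dots,E_4)$ at whose curve none of the nonzero differences $\Delta$
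vanishes.

In the undirected setting, let $k\geq2$ and $S=S(E,E,E',E')$ with $E=\{(k,k)\}$ and
$E'=\{(1,k-1)\}$. Then $\gamma_S=(\lambda,-2^{k-1}\lambda^{-2k},-\lambda^{-k})$ and
\[
P_S=x^k(-t)^{k+1}-2^{k^2-1}(-u)^{2k+1},
\]
this binomial being irreducible because $k+1$ and $2k+1$ are coprime. Its Mahler measure is
$2^{k^2-1}$, which exceeds $2(4n)^n$ for some $k=O(\sqrt{n\log n})$.

(4) Apply Corollary~\ref{cor:count} with $N,s\le n^c$ and $c$ sufficiently small.
\end{proof}

\end{document}
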